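\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\Fqt}{\mathbf{F}_q^{\times}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Polar codes over large alphabets and the entropy of dilated sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that Ar{\i}kan's polar codes over a finite field, with
  suitably rescaled coordinates, approach the entropy of any source with
  a scaling exponent bounded independently of the field. For all large
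  fields the exponent is at most $4$. No rescaling is needed for the
  $q$-ary symmetric channel. The proof rests on an entropy inequality
  with an asymptotically optimal constant. Over prime fields, we prove
  that the inequality still holds with an absolute constant if one only
  assumes invariance under multiplication by $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Fq$ be a finite field, and put $L=\log q$. A \emph{source} over
$\Fq$ is a pair $W=(X,Y)$ of random variables with finite ranges, where
$X$ takes values in $\Fq$. Its entropy and its normalized entropy are
$$
H(W)=H(X\mid Y),\qquad h(W)=H(W)/L\in[0,1].
$$
For $N=2^n$, Ar{\i}kan's transform~\cite{arikan,arikan2} is the linear
automorphism $G_N$ of $\Fq^N$ defined by $G_1=\mathrm{id}$ and
$$
G_{2N}(x,x')=(u_1+u'_1,\,u'_1,\ldots,u_N+u'_N,\,u'_N),\qquad
u=G_Nx,\quad u'=G_Nx'.
$$

Given \emph{multipliers} $\gamma_1$, \dots, $\gamma_N$ in $\Fqt$ and a
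set $\mathcal{A}\subset\{1,\ldots,N\}$, the associated \emph{polar code}
compresses $N$ independent copies $(X_i,Y_i)$ of $W$ as follows. The
encoder computes
$$
(U_1,\ldots,U_N)=G_N(\gamma_1X_1,\ldots,\gamma_NX_N)
$$
and keeps the $U_i$ with $i\in\mathcal{A}$. The decoder knows the $Y_i$,
and fills in the other $U_i$ in increasing order of $i$, choosing each
time a most likely value given the $Y_i$ and the preceding
coordinates. Ar{\i}kan's original codes are those with all $\gamma_i=1$.

Reliable compression requires $|\mathcal{A}|/N\geq h(W)-o(1)$. One says
that the \emph{scaling exponent} is at most $\mu$ if it is achieved with
$|\mathcal{A}|/N\leq h(W)+O(N^{-1/\mu})$. For $q=2$, the exponent is
finite by work of Guruswami and Xia~\cite{gx} and of Hassani, Alishahi
and Urbanke~\cite{hau}. Guruswami and Velingker~\cite{gv} extended this
to all primes $q$, with an exponent which grows polynomially with $q$,
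and the later bounds in~\cite{bgnrs,gb} also depend on $q$. This leaves
the problem of whether a $2\times 2$ construction can have an exponent
independent of the alphabet. To our knowledge, this was not known even
for the $q$-ary symmetric channel. Our main result gives a positive
answer.

\begin{theorem}\label{th-codes}
  There exist absolute constants $C$, $\mu$ and $q_0$ with the following
  properties. Let $W$ be a source over any finite field $\Fq$, and let
  $N=2^n\geq \log q$.

  \emph{(1)} There is a set $\mathcal{A}$ with
  $$
  |\mathcal{A}|\leq \bigl(h(W)+CN^{-1/\mu}\bigr)N
  $$
  such that the error probability of the polar code, averaged over all
  multipliers $(\gamma_i)\in(\Fqt)^N$, is at most $1/N$.

  \emph{(2)} If $q\geq q_0$, one can take $\mu=4$.

  \emph{(3)} If $W$ is $\Fqt$-invariant, in the sense defined below, the
  same conclusions hold with all multipliers equal to $1$.
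\end{theorem}

Here two sources are called \emph{equivalent} if the conditional law of
$X$ given $Y$, viewed as a random probability measure on $\Fq$ up to
translation, has the same distribution for both. For a subgroup $\Gamma$
of $\Fqt$, the source $(X,Y)$ is \emph{$\Gamma$-invariant} if it is
equivalent to $(\gamma X,Y)$ for every $\gamma\in\Gamma$.

\begin{remark}
  (1) The noise of the $q$-ary symmetric channel is an $\Fqt$-invariant
  source (with constant $Y$). The kernel of the encoder is then a linear
  code for this channel, of rate within $CN^{-1/\mu}$ of capacity.

  (2) The exponent $4$ is not far from optimal. For an erasure source,
  the entropies evolve in the same way for all $q$, and the exponent is
  larger than $3.5$; its numerical value is about $3.627$
  (see~\cite{hau}). For general binary sources, the bounds obtained
  in~\cite{mhu} and~\cite{wlvg} are $4.714$ and $4.63$.

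  (3) For a source which is not invariant, we obtain the multipliers by
  averaging, and we make no claim about the choice $\gamma_i=1$. The
  cost of decoding still depends on $q$.
\end{remark}

Theorem~\ref{th-codes} comes from an inequality for a single step of the
transform. If $(X',Y')$ is an independent copy of $W=(X,Y)$, put
$$
W^-=\bigl(X+X',(Y,Y')\bigr),\qquad W^+=\bigl(X',(X+X',Y,Y')\bigr).
$$
By the chain rule, there is a number $\delta(W)\geq 0$ such that
\begin{equation}\label{eq-step}
  H(W^-)=H(W)+\delta(W),\qquad H(W^+)=H(W)-\delta(W).
\end{equation}
The speed of polarization is controlled by the constant $c$ in the bound
\begin{equation}\label{eq-main}
  \delta(W)\geq c\,L\,h(W)(1-h(W)).
\end{equation}
The main theorem of~\cite{gv} states that, for each prime $q$, this
holds for all sources with some $c=c(q)>0$. Its authors point out that
necessarily $c(q)\ll 1/\log q$ (take $X$ uniform on an interval of
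length $\sqrt q$), and they raise the question of the dependence on
$q$. We show that invariance removes this dependence.

\begin{theorem}\label{th-full}
  There is an absolute constant $c>0$ such that \eqref{eq-main} holds
  for every $\Fqt$-invariant source over every finite field. For these
  sources, it also holds with $c=1-6/\sqrt{\log q}$.
\end{theorem}

Erasure sources give equality in~\eqref{eq-main} with $c=1$, so the
second constant is asymptotically best possible. Over prime fields, much
less symmetry is enough for an absolute constant.

\begin{theorem}\label{th-two}
  There is an absolute constant $c>0$ such that \eqref{eq-main} holds
  for every odd prime $p$ and every source over $\Fp$ which is invariant
  under the subgroup generated by $2$.
\end{theorem}

There is no assumption on the order of $2$ modulo $p$. It may be as
small as $\log_2(p+1)$, as for a Mersenne prime, where multiplication by
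$2$ is a cyclic shift of binary digits. We derive two consequences.

\begin{theorem}\label{th-appli}
  Let $p$ be an odd prime.

  \emph{(1)} Theorem~\ref{th-codes} \emph{(1)} holds over $\Fp$ with the
  multipliers restricted to powers of $2$, for some absolute constant
  $\mu$ and some $C$ depending only on $p$.

  \emph{(2)} For every non-empty set $E\subset\Fp$ with
  $|E|\leq\sqrt p$, there is an integer $j\geq 0$ such that
  $$
  |\{x+2^jy\,:\,x,y\in E\}|\geq |E|^{1+c/2},
  $$
  where $c$ is the constant of Theorem~\ref{th-two}.
\end{theorem}

The two entropy inequalities have rather different proofs:

(1) When all multipliers are available, a given collision
$x+\gamma x'=u+\gamma u'$ occurs for at most one of the $q-1$ values of
$\gamma$. This reduces Theorem~\ref{th-full} to estimates for one real
random variable, the information density of the source.

(2) The powers of $2$ may be too few for such a count to be useful. We
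consider instead a source for which~\eqref{eq-main} is nearly
extremal, in the spirit of the proof of Marton's conjecture by Gowers,
Green, Manners and Tao~\cite{ggmt}. We place copies of it at the
vertices of a cube of dimension $r$. Given the total sum, the sums over
$r$ facets turn out to be almost independent. Adding them produces
integer coefficients up to $r$. These are sums of only $\log_2r$ powers
of $2$, so the entropy increases very little, and we show that this is
incompatible with extremality.

Sections~\ref{sec-full} and~\ref{sec-two} contain the proofs of
Theorems~\ref{th-full} and~\ref{th-two}, and can be read independently.
We deduce Theorems~\ref{th-codes} and~\ref{th-appli} in
Section~\ref{sec-applis}. Section~\ref{sec-final} discusses variants and
related work.

\subsection*{Notation.}
Logarithms are natural unless a base is shown, and $I(\cdot\,;\cdot)$
denotes mutual information. For a word $\omega$ in the signs $-$ and
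$+$, the source $W^{\omega}$ is obtained by applying the corresponding
operations from left to right.

The equivalence classes of $W^{\pm}$ depend only on that of $W$, and
both operations commute with dilation. Hence they preserve
$\Gamma$-invariance. The conditional entropy of a sum of independent
sources also depends only on their equivalence classes. For any source
$W=(X,Y)$, we put
$$
W_{\Gamma}=(\gamma X,(Y,\gamma)),
$$
where $\gamma$ is uniform on $\Gamma$ and independent of $(X,Y)$. This
is a $\Gamma$-invariant source with the same entropy as $W$.

\section{Proof of the inequality for all multipliers}\label{sec-full}

Fix a source $W=(X,Y)$, and write $H=H(W)$ and $h=h(W)$. We may assume
that $0<h<1$. Let $\pi_y$ be the law of $X$ given $Y=y$, and define
$$
\iota=-\log\pi_Y(X),\qquad \theta=e^{\iota}-1.
$$
These are non-negative random variables. Since $\E(e^{\iota}\mid Y)$ is
the size of the support of $\pi_Y$, they satisfy
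\begin{equation}\label{eq-moments}
  \E(\iota)=H,\qquad \E(e^{\iota-L})\leq 1,\qquad \E(\theta)\leq q-1.
\end{equation}
With primes denoting independent copies, we put
$$
J=\E\log\Bigl(1+\frac{\theta\theta'}{q-1}\Bigr).
$$

\begin{lemma}\label{lm-collision}
  If $W$ is $\Fqt$-invariant, then $H(W^+)\leq J$. For an arbitrary
  source, we have $H(W^+)\leq (q-1)J$.
\end{lemma}

\begin{proof}
  Suppose that $W$ is $\Gamma$-invariant. For every $\gamma\in\Gamma$,
  we have
  $$
  H(W^+)=2H-H(X+\gamma X'\mid Y,Y')=H(X,X'\mid X+\gamma X',Y,Y').
  $$
  The right-hand side is
  $$
  \E\log\Bigl(1+\sum_{\substack{(u,u')\neq(X,X')\\
      u+\gamma u'=X+\gamma X'}}
  \frac{\pi_Y(u)\pi_{Y'}(u')}{\pi_Y(X)\pi_{Y'}(X')}\Bigr).
  $$
  Any pair in the sum has both $u\neq X$ and $u'\neq X'$, and occurs for
  only one $\gamma$. The average of the sum over $\gamma\in\Gamma$ is
  therefore at most $\theta\theta'/|\Gamma|$, and Jensen's inequality
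  gives
  $$
  H(W^+)\leq \E\log(1+\theta\theta'/|\Gamma|).
  $$
  The case $\Gamma=\Fqt$ is the first assertion. For the second, take
  $\Gamma=\{1\}$ and use the inequality $1+z\leq (1+z/(q-1))^{q-1}$.
\end{proof}

We need two estimates for $J$, adapted to the two ends of the range of
entropies.

\begin{proposition}\label{pr-low}
  We have $J\leq (h+\sqrt{8/L})H$ and $J\leq\eta(h)H$, where
  $$
  \eta(h)=h+4\sqrt h+\frac{4}{\sqrt{\log(1/h)}}.
  $$
\end{proposition}

\begin{proposition}\label{pr-high}
  Let $a(u)=u-1+e^{-u}$ and $H^*=\E(\min(\iota,L))$. Then
  $$
  H-J\geq (L-H)\frac{a(H^*)}{a(L)}.
  $$
\end{proposition}

We postpone their proofs, and deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{th-full}]
  By Lemma~\ref{lm-collision}, we have $\delta(W)\geq H-J$. Choose an
  absolute constant $h_0\in\,]0,1[$ such that $\eta(h)\leq 1/2$ for
  $h\leq h_0$. In this range, $\delta(W)\geq H/2$.

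  Now let $h\geq h_0$. For any $t\geq 0$, we have pointwise
  $$
  \iota\leq (1+t/L)\min(\iota,L)+e^{\iota-L-t},
  $$
  and hence, by~\eqref{eq-moments},
  \begin{equation}\label{eq-star}
    H\leq (1+t/L)H^*+e^{-t}.
  \end{equation}
  We take $t=\log(4/h_0)$. As $L>1/2$, we obtain
  $H^*/L\geq c_0=h_0/(2+4t)$. The function
  $a(u)/u^2=\int_0^1(1-s)e^{-us}ds$ is decreasing, so
  $a(H^*)/a(L)\geq c_0^2$. Proposition~\ref{pr-high} gives
  $\delta(W)\geq c_0^2(L-H)$, and the first assertion follows.

  For the second, suppose first that $h\leq 1/2$. Then
  Proposition~\ref{pr-low} gives
  $$
  \delta(W)\geq \bigl(1-h-\sqrt{8/L}\bigr)H\geq
  \bigl(1-2\sqrt{8/L}\bigr)Lh(1-h).
  $$
  Suppose next that $h\geq 1/2$. From~\eqref{eq-star} with $t=0$, we get
  $a(H^*)\geq H^*-1\geq H-2$. Since $a(H^*)\geq 0$ and $a(L)\leq L$,
  Proposition~\ref{pr-high} gives
  $$
  \delta(W)\geq (L-H)(h-2/L)\geq (1-4/L)Lh(1-h).
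  $$
  Both $2\sqrt{8/L}$ and $4/L$ are at most $6/\sqrt L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-low}]
  Let $\varphi=\log(1+\theta\theta'/(q-1))$. Suppose first that $\iota$
  and $\iota'$ are at most $L$. Then $\tau=\theta'/(q-1)$ lies in
  $[0,1]$. The function $u\mapsto\log(1-\tau+\tau e^u)$ is convex, and
  takes the values $0$, $\varphi$ and $\iota'$ at $u=0$, $\iota$ and
  $L$. Thus $\varphi\leq\iota\iota'/L$.

  If $\iota>L$, we use instead $\theta/(q-1)\leq 2e^{\iota-L}$ and
  $\theta'/(1+\theta')\leq\iota'$, which give
  $$
  \varphi\leq \iota'+\log(1+2\iota'e^{\iota-L})
  \leq \iota\iota'/L+\log(1+2\iota'e^{\iota-L}).
  $$
  The case $\iota'>L$ is symmetric. Taking expectations, with Jensen's
  inequality in the variable $\iota'$, we find
  $$
  J\leq hH+2R,\qquad
  R=\E\bigl(\mathbf{1}_{\iota>L}\log(1+2He^{\iota-L})\bigr).
  $$

  Let $t\geq 0$. Since $\Pb(\iota>L)\leq h$, the event
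  $L<\iota\leq L+t$ contributes at most $2He^th$ to $R$; it is empty if
  $t=0$. On the event $\iota>L+t$, we use $\log(1+z)\leq\sqrt z$. By
  the Cauchy--Schwarz inequality and~\eqref{eq-moments}, its
  contribution is at most
  $$
  \sqrt{2H\,\Pb(\iota>L+t)}\leq H\sqrt{2/(L+t)}.
  $$
  The choices $t=0$ and $t=\frac12\log(1/h)$ give the two bounds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-high}]
  Let $\tau=\theta'/(q-1)$, so that $\tau\geq 0$ and $\E(\tau)\leq 1$.
  For $u\geq 0$, define
  $$
  \Phi(u)=-\E\log\bigl(e^{-u}+(1-e^{-u})\tau\bigr).
  $$
  Then $\Phi(0)=0$, $\Phi(L)=L-H$ and $H-J=\E(\Phi(\iota))$.
  Differentiating, we obtain
  $$
  \Phi'(u)=\E\Bigl(\frac{1-\tau}{1+\tau(e^u-1)}\Bigr)
  =e^{-u}(1-\E(\tau))+(1-e^{-u})\,
  \E\Bigl(\frac{(1-\tau)^2}{1+\tau(e^u-1)}\Bigr).
  $$
  Since $a'(u)=1-e^{-u}$, the ratio $\Phi'/a'$ is non-negative and
  non-increasing for $u>0$. As $a(0)=0$, it follows that $\Phi$ is
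  non-decreasing and that $\Phi/a$ is non-increasing. Therefore
  $$
  \Phi(\iota)\geq\Phi(\min(\iota,L))\geq
  \Phi(L)\frac{a(\min(\iota,L))}{a(L)}.
  $$
  We conclude by taking expectations, because $a$ is convex.
\end{proof}

\section{Proof of the inequality for powers of two}\label{sec-two}

We use two known inequalities for finitely supported random variables in
an abelian group. The first is due to Kaimanovich and Vershik~\cite{kv}:
if $\xi$, $\xi'$ and $S$ are independent, then
\begin{equation}\label{eq-kv}
  H(\xi+\xi'+S)-H(\xi'+S)\leq H(\xi+S)-H(S).
\end{equation}
The second is the entropic Balog--Szemer\'edi--Gowers lemma, in the form
of~\cite[Lemma A.2]{ggmt}. Let $(A,B)$ be any pair of random variables,
and let $A_z$ be the source with constant side information whose law is
that of $A$ given $A+B=z$. Then
\begin{equation}\label{eq-bsg}
  \sum_z\Pb(A+B=z)\,\delta(A_z)\leq 3I(A;B)+2H(A+B)-H(A)-H(B).
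\end{equation}
(Given $A+B=z$, we have $B=z-A$, so the Ruzsa distance which appears
in~\cite{ggmt} is exactly $\delta(A_z)$.)

For two sources $W_i=(X_i,Y_i)$, taken to be independent, we put
$$
\sigma(W_1,W_2)=H(X_1+X_2\mid Y_1,Y_2)-\tfrac12H(W_1)-\tfrac12H(W_2).
$$
Thus $\sigma(W,W)=\delta(W)$ and
$2\sigma(W_1,W_2)\geq|H(W_1)-H(W_2)|$. The next lemma says that a source
which polarizes slowly cannot be close to one which polarizes quickly.

\begin{lemma}\label{lm-compare}
  For any sources $W_1$, $W_2$ and any integer $t\geq 1$, we have
  $$
  \frac{1}{2^t}\sum_{\omega\in\{-,+\}^t}|H(W_2^{\omega})-H(W_1)|
  \leq 2\sigma(W_1,W_2)+t\delta(W_1).
  $$
  Moreover, every source satisfies
  \begin{equation}\label{eq-fibre}
    \delta(W^-)+\delta(W^+)\leq 2\delta(W).
  \end{equation}
\end{lemma}

\begin{proof}
  Take two independent copies of each source, and condition throughout
  on all side information. By the chain rule,
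  \begin{align*}
    2H(X_1+X_2)&=H(X_1+X_2+X'_1+X'_2)+H(X'_1+X'_2\mid X_1+X_2+X'_1+X'_2)\\
    &\geq H(X_1+X'_1+X_2+X'_2)+H(X'_1+X'_2\mid X_1+X'_1,\,X_2+X'_2).
  \end{align*}
  In view of~\eqref{eq-step}, this means that
  $$
  \sigma(W_1^-,W_2^-)+\sigma(W_1^+,W_2^+)\leq 2\sigma(W_1,W_2),
  $$
  which is a case of the fibring inequality of~\cite{ggmt}, and
  contains~\eqref{eq-fibre}. Iterating, we see that the average of
  $|H(W_2^{\omega})-H(W_1^{\omega})|$ is at most $2\sigma(W_1,W_2)$.
  By~\eqref{eq-step} and~\eqref{eq-fibre}, each of the $t$ steps from
  $W_1$ to $W_1^{\omega}$ changes the entropy by at most $\delta(W_1)$
  on average. The triangle inequality finishes the proof.
\end{proof}

Suppose now that Theorem~\ref{th-two} is false. In the rest of this
section, ``invariant'' refers to the subgroup generated by $2$. Put
$f(u)=u(L-u)/L$, and let $\lambda=\lambda_p$ be the infimum of
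$\delta(W)/f(H(W))$ over the invariant sources over $\Fp$ with
$0<h(W)<1$. Each $\lambda_p$ is positive, by the theorem of~\cite{gv}
recalled after~\eqref{eq-main}. By assumption, $\lambda_p\to 0$ along
some sequence of primes. For each of these, we choose an invariant
source $W=(X,Y)$ with
$$
0<\delta(W)\leq (1+\lambda)\lambda f(H(W)),
$$
and we write $d=\delta(W)$ and $H=H(W)$. The notation $o(d)$ refers to
this sequence of primes, all other parameters being fixed.

\begin{lemma}\label{lm-walk}
  Let $\omega$ be a fixed word, and let $s(\omega)$ be its number of
  minus signs less its number of plus signs. Then
  $$
  \delta(W^{\omega})=d+o(d),\qquad H(W^{\omega})=H+s(\omega)d+o(d).
  $$
\end{lemma}

\begin{proof}
  The function $f$ is $1$-Lipschitz on $[0,L]$, so every invariant
  source $W_1$ satisfies
  $$
  \delta(W_1)\geq\lambda f(H(W_1))\geq
  \frac{d}{1+\lambda}-\lambda|H(W_1)-H|.
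  $$
  Assume that the lemma holds for $\omega$. The formula for the
  entropies of $W^{\omega-}$ and $W^{\omega+}$ follows
  from~\eqref{eq-step}. The last display then gives
  $\delta(W^{\omega\pm})\geq d-o(d)$. By~\eqref{eq-fibre}, the sum of
  these two numbers is at most $2d+o(d)$, so each is $d+o(d)$. The lemma
  follows by induction.
\end{proof}

We fix the constants
$$
w=2^{20},\qquad r=2^w,\qquad M=2^rw^2=2^{r+40}.
$$
Let $(X_x,Y_x)$, for $x\in\{0,1\}^r$, be independent copies of $W$, and
define
$$
T=(Y_x)_x,\qquad V=\Bigl(T,\sum_xX_x\Bigr),\qquad
Z_i=\sum_{x\,:\,x_i=1}X_x\quad (1\leq i\leq r).
$$
Let also $\widetilde W=(S,T')$, where $S$ is the sum of $M$ further
independent copies of $X$ and $T'$ is their side information. This is
the source obtained from $W$ by $r+40$ minus operations, so that
\begin{equation}\label{eq-tilde}
  H(\widetilde W)=H+(r+40)d+o(d).
\end{equation}

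\begin{proposition}\label{pr-cube}
  \emph{(1)} For each $i$, both $H(Z_i\mid V)$ and
  $H(Z_i\mid V,(Z_k)_{k\neq i})$ are equal to $H+(r-2)d+o(d)$.

  \emph{(2)} For $1\leq j\leq r$, we have
  $$
  H(Z_1+\cdots+Z_j+S\mid T,T')\leq H(\widetilde W)+2d+o(d).
  $$
\end{proposition}

Let us see first how this leads to a contradiction.

\begin{proof}[Proof of Theorem~\ref{th-two}]
  Put $e_j=H(Z_1+\cdots+Z_j\mid V)$. This is at least
  $H(Z_1\mid V,Z_2,\ldots,Z_r)$, and at most the entropy in part (2) of
  the proposition. Hence, by~\eqref{eq-tilde},
  $$
  H+(r-2)d-o(d)\leq e_j\leq H+(r+42)d+o(d)
  $$
  for $1\leq j\leq r$. Since $r=2^w$, there is
  $j\in\{1,2,4,\ldots,r/2\}$ such that
  $$
  e_{2j}-e_j\leq 44d/w+o(d).
  $$
  Let $A=Z_1+\cdots+Z_j$ and $B=Z_{j+1}+\cdots+Z_{2j}$. By symmetry of
  the cube, $H(A\mid V)=H(B\mid V)=e_j$. By part (1),
  $$
  I(A;B\mid V)\leq\sum_{i=1}^{r}I(Z_i;(Z_k)_{k\neq i}\mid V)=o(d).
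  $$

  For each value $y$ of $(V,A+B)$, let $A_y$ be the source with constant
  side information given by the conditional law of $A$. We write $\E_y$
  for the average over the law of $(V,A+B)$. Applying~\eqref{eq-bsg}
  conditionally on $V$, we get
  \begin{equation}\label{eq-small}
    \E_y\,\delta(A_y)\leq 2(e_{2j}-e_j)+o(d)\leq 88d/w+o(d).
  \end{equation}
  We also have
  $$
  \E_y\,H(A_y)=H(A,B\mid V)-e_{2j}=2e_j-e_{2j}+o(d)\geq H+(r-3)d-o(d).
  $$
  Since conditioning does not increase entropy, part (2)
  and~\eqref{eq-tilde} now give
  \begin{equation}\label{eq-close}
    2\,\E_y\,\sigma(A_y,\widetilde W)\leq
    2H(A+S\mid T,T')-H(\widetilde W)-\E_y\,H(A_y)\leq 47d+o(d).
  \end{equation}

  Take $t=3\cdot 49^2=7203$, and let $\omega$ be uniform on $\{-,+\}^t$.
  By Lemma~\ref{lm-walk}, we have
  $H(\widetilde W^{\omega})=H(\widetilde W)+s(\omega)d+o(d)$. The
  variable $s(\omega)$ is symmetric, with second moment $t$ and fourth
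  moment at most $3t^2$. So, for every real number $b$, H\"older's
  inequality gives
  $$
  \E|s(\omega)-b|\geq\E|s(\omega)|\geq\sqrt{t/3}=49.
  $$
  We apply Lemma~\ref{lm-compare} with $W_1=A_y$ and $W_2=\widetilde W$,
  and average over $y$. From~\eqref{eq-small} and~\eqref{eq-close}, we
  obtain
  $$
  49\leq 47+\frac{88\cdot 7203}{2^{20}}+o(1).
  $$
  This is impossible, because $88\cdot 7203<2^{20}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-cube}]
  (1) The sums over the facets $x_i=0$ and $x_i=1$ are independent
  copies of $W^{-\cdots-}$, with $r-1$ minus signs. Hence
  $$
  H(Z_i\mid V)=H(W^{-\cdots-+}).
  $$
  Let $V_i$ consist of $T$ and of the sums $X_x+X_{x'}$ over all edges
  $\{x,x'\}$ of the cube in direction $i$. Given $V_i$, the variable
  $Z_i$ is a sum of $2^{r-1}$ independent terms, one for each edge, and
  each edge gives a copy of $W^+$. Hence
  $$
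  H(Z_i\mid V_i)=H(W^{+-\cdots-}).
  $$
  By Lemma~\ref{lm-walk}, both entropies are $H+(r-2)d+o(d)$. Finally,
  $V$ and the $Z_k$ with $k\neq i$ are functions of $V_i$, so that
  $H(Z_i\mid V,(Z_k)_{k\neq i})$ lies between the two.

  (2) In this part, all entropies are conditional on all side
  information. For independent $\xi$ and $R$, write
  $$
  \partial(\xi;R)=H(\xi+R)-H(R)=I(\xi;\xi+R).
  $$
  Let $S_n$ denote a sum of $n$ copies of $X$, independent of each other
  and of $X$. By~\eqref{eq-kv}, the sequence
  $\partial(X;S_n)=H(S_{n+1})-H(S_n)$ is non-increasing. For $n=M/w$,
  which is a power of $2$, Lemma~\ref{lm-walk} therefore gives
  \begin{equation}\label{eq-increment}
    \partial(X;S_n)\leq\frac{H(S_n)-H(S_{n/2})}{n/2}
    =\frac{2d+o(d)}{2^rw}.
  \end{equation}
  Since $W$ is invariant, the same bound holds for $\partial(2^kX;S_n)$
  for all $k\geq 0$.

  Let $m$ be an integer with $0\leq m\leq r$. We can write
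  $mX=\xi_1+\cdots+\xi_w$, where each $\xi_i$ is zero or of the form
  $2^kX$. We split $S=R_1+\cdots+R_w$ into independent copies of
  $S_n$. The $\xi_i$ are not independent, but data processing and
  subadditivity of entropy give
  $$
  \partial(mX;S)\leq I\bigl((\xi_i)_i\,;(\xi_i+R_i)_i\bigr)
  =H\bigl((\xi_i+R_i)_i\bigr)-\sum_iH(R_i)
  \leq\sum_i\partial(\xi_i;R_i).
  $$
  By~\eqref{eq-increment}, this is at most $2^{-r}(2d+o(d))$.

  Now $Z_1+\cdots+Z_j=\sum_xm_xX_x$, with $m_x=x_1+\cdots+x_j\leq r$.
  The $2^r$ summands are independent, so repeated use of~\eqref{eq-kv}
  gives
  $$
  \partial(Z_1+\cdots+Z_j;S)\leq\sum_x\partial(m_xX_x;S)\leq 2d+o(d),
  $$
  as claimed.
\end{proof}

\section{Applications}\label{sec-applis}

We pass from one step of the transform to $n$ steps with a concave test
function, following~\cite{hau,mhu}. The two local conditions that we
need are of the type isolated in~\cite{bgnrs}. We give the argument in
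full, since the uniformity of the constants is the point here.

For $0<c\leq 1$ and $0\leq x\leq 1$, let
$$
P=(1+c(1-x))(1-cx),\qquad Q=(1-c(1-x))(1+cx),
$$
and define
$$
\rho(c)=\max_{0\leq x\leq 1}\ \tfrac12\bigl(P^{2/3}+Q^{2/3}\bigr).
$$
This is a continuous function of $c$. We check in Lemma~\ref{lm-rho}
below that $\rho(c)<1$ and $\rho(1)<2^{-1/4}$.

\begin{proposition}\label{pr-codes}
  Let $0<c\leq 1$, and let $\nu$ be a non-negative function on $]0,1[$
  which tends to $0$ at $0$. Let $\mathcal{W}$ be a class of sources
  over $\Fq$, stable under $W\mapsto W^{\pm}$. Assume that each
  $W\in\mathcal{W}$ with $0<h(W)<1$ satisfies \eqref{eq-main} and
  $$
  h(W^+)\leq\nu(h(W))\,h(W).
  $$
  Let $\mu>0$ be such that $\max(\rho(c),3/4)<2^{-1/\mu}$. Then, for
  $W\in\mathcal{W}$ and $N=2^n\geq L$, there is a polar code with all
  multipliers equal to $1$, error probability at most $1/N$, and
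  $$
  |\mathcal{A}|\leq\bigl(h(W)+CN^{-1/\mu}\bigr)N,
  $$
  where $C$ depends only on $c$, $\nu$ and $\mu$.
\end{proposition}

\begin{proof}
  Choose $\rho'$ with $\max(\rho(c),3/4)<\rho'<2^{-1/\mu}$. Next choose
  $\beta>0$ such that $2^{\beta}\leq 5/4$ and
  $2^{3\beta}\rho'\leq 2^{-1/\mu}$. Finally choose $0<x_0\leq 1/20$ such
  that $\nu(x)^{\beta}\leq 1/8$ for $0<x\leq x_0$. The functions
  $$
  g(x)=(x(1-x))^{2/3},\qquad g_{\beta}(x)=x^{\beta}(1-x)
  $$
  are concave on $[0,1]$.

  Let $W\in\mathcal{W}$ and $x=h(W)$. For a function $F$, write $\bar F$
  for the mean of $F(h(W^-))$ and $F(h(W^+))$. The two arguments are
  symmetric about $x$, at distance at least $cx(1-x)$. By concavity,
  $$
  \bar g\leq\tfrac12\bigl(g(x+cx(1-x))+g(x-cx(1-x))\bigr)
  =\tfrac12\bigl(P^{2/3}+Q^{2/3}\bigr)g(x)\leq\rho(c)g(x).
  $$
  If $x\leq x_0$, then, since $h(W^-)\leq 2x$, we have
  $$
  \bar g_{\beta}\leq\tfrac12\bigl(\tfrac54+\tfrac18\bigr)x^{\beta}
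  \leq\tfrac34g_{\beta}(x).
  $$
  If $x>x_0$, then
  $\bar g_{\beta}\leq g_{\beta}(x)\leq 1-x\leq x_0^{-2/3}g(x)$. In both
  cases, the function
  $$
  F=g+\kappa g_{\beta},\qquad \kappa=(\rho'-\rho(c))x_0^{2/3},
  $$
  satisfies $\bar F\leq\rho'F(x)$. Write $h_{\omega}=h(W^{\omega})$ for
  $\omega\in\{-,+\}^n$. As $F\leq 2$, iteration gives
  \begin{equation}\label{eq-decay}
    \frac1N\sum_{\omega}g_{\beta}(h_{\omega})\leq
    \frac{2}{\kappa}(\rho')^n.
  \end{equation}

  By the recursive definition of $G_N$, the $N$ sources
  $$
  \bigl(U_i,(U_1,\ldots,U_{i-1},Y_1,\ldots,Y_N)\bigr)
  $$
  are the sources $W^{\omega}$, up to relabelling of the side
  information. Let $\mathcal{A}$ be the set of indices for which
  $h_{\omega}>N^{-3}$. For any source, a most likely value of $X$ given
  $Y$ is wrong with probability at most
  $\E(1-\pi_Y(X))\leq H(X\mid Y)$. Considering the first mistake of the
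  decoder, we see that the error probability is at most
  $N\cdot LN^{-3}\leq 1/N$.

  The average of the $h_{\omega}$ is $h(W)$, and
  $1\leq h_{\omega}+N^{3\beta}g_{\beta}(h_{\omega})$ for the indices in
  $\mathcal{A}$. Hence~\eqref{eq-decay} gives
  $$
  \frac{|\mathcal{A}|}{N}\leq h(W)+\frac{2}{\kappa}(2^{3\beta}\rho')^n
  \leq h(W)+\frac{2}{\kappa}N^{-1/\mu},
  $$
  which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-codes}]
  We apply Proposition~\ref{pr-codes} to the class of $\Fqt$-invariant
  sources. Theorem~\ref{th-full} provides an absolute constant $c$, and
  we can take $\nu=\eta$ by Lemma~\ref{lm-collision} and
  Proposition~\ref{pr-low}. The resulting $\mu$ and $C$ are absolute.
  Moreover, there is $c_1\in\,]0,1[$ with $\rho(c_1)<2^{-1/4}$. As soon
  as $1-6/\sqrt{\log q}\geq c_1$, we may take $c=c_1$ and $\mu=4$. This
  proves (3).

  For a general source $W$, we apply (3) to $W_{\Gamma}$ with
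  $\Gamma=\Fqt$. Taking $N$ independent copies of $W_{\Gamma}$ amounts
  to taking $N$ copies of $W$ together with independent uniform
  multipliers known to the decoder. The error probability for
  $W_{\Gamma}$ is therefore the average which appears in (1), and we
  obtain (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-appli}]
  Let $\Gamma$ be generated by $2$. For (1), we argue in the same way
  with the $\Gamma$-invariant sources, using Theorem~\ref{th-two}. The
  second part of Lemma~\ref{lm-collision} allows $\nu=(p-1)\eta$. In
  Proposition~\ref{pr-codes}, the function $\nu$ affects $C$ but not
  $\mu$.

  For (2), let $X$ and $X'$ be independent and uniform on $E$, and let
  $W$ be the source given by $X$ with constant side information. Then
  $h(W_{\Gamma})\leq 1/2$, and Theorem~\ref{th-two} gives
  $$
  \frac{1}{|\Gamma|}\sum_{\gamma\in\Gamma}H(X+\gamma X')
  =H(W_{\Gamma}^-)\geq (1+c/2)\log|E|.
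  $$
  Since $H(X+\gamma X')\leq\log|E+\gamma E|$, some $\gamma=2^j$ has the
  required property.
\end{proof}

It remains to check the two facts about $\rho$.

\begin{lemma}\label{lm-rho}
  We have $\rho(c)<1$ for $0<c\leq 1$, and $\rho(1)<0.84<2^{-1/4}$.
\end{lemma}

\begin{proof}
  Let $y=x(1-x)\in[0,1/4]$ and $\Sigma=P^{2/3}+Q^{2/3}$. We have
  $P+Q=2-2c^2y$, and $P\neq Q$ when $y=0$. Strict concavity gives
  $\Sigma<2$ for all $x$, and the first assertion follows by
  compactness.

  For $c=1$, we have $PQ=2y+y^2$ and $P^2+Q^2=4-12y+2y^2$. Moreover
  $$
  \Sigma^3=P^2+Q^2+3(PQ)^{2/3}\Sigma.
  $$
  If $\Sigma\geq 1.68$, then dividing by $\Sigma^3$ shows that
  $$
  4.74<1.68^3\leq 4-12y+2y^2+5.04\,(2y+y^2)^{2/3}.
  $$
  The inequality of arithmetic and geometric means, applied to $z/0.66$,
  $z/0.66$ and $0.66^2$, gives $z^{2/3}\leq 1.011z+0.146$ for $z\geq 0$.
  The right-hand side above is therefore at most
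  $4.736-1.8y+7.1y^2\leq 4.736$, a contradiction.
\end{proof}

\section{Final remarks}\label{sec-final}

\subsection{Variants}

Theorem~\ref{th-codes} applies to any memoryless channel with input
alphabet $\Fq$ and finite output alphabet, by taking for $X$ a uniform
input and for $Y$ the output. The fibres of the encoder are the cosets
of a linear code, and by averaging, one of them has error probability at
most $1/N$. Its rate is within $CN^{-1/\mu}$ of the symmetric capacity
$1-h(W)$.

We have made no attempt to obtain a reasonable constant in
Theorem~\ref{th-two}, and we do not know whether it can be taken close
to $1$ for large $p$. Nor do we know an explicit sequence of multipliers
which gives Theorem~\ref{th-codes} for all sources at once.

\subsection{Similar works}

(1) Random permutations and multipliers were introduced in polar coding
by \c{S}a\c{s}o\u{g}lu, Telatar and Ar{\i}kan~\cite{sta}, in order to
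obtain polarization over alphabets of composite size. Counting
collisions on average over a dilation, as in Lemma~\ref{lm-collision},
is also a standard device in sum-product theory (see~\cite{bkt}).

(2) Scaling exponents close to $2$ can be reached by replacing the
$2\times 2$ kernel with a large matrix. This was shown by Pfister and
Urbanke~\cite{pu} for erasure channels over large fields, by Guruswami,
Riazanov and Ye~\cite{gry} for binary-input symmetric channels, and by
Wang and Duursma~\cite{wd} for general channels. One can also label the
symbols of a large alphabet by bits and use several binary codes, but
this gives up linearity over $\Fq$.

(3) Lindenstrauss, Meiri and Peres~\cite{lmp} studied the growth of
entropy under convolution for measures on the circle which are invariant
under multiplication by an integer. Theorem~\ref{th-two} is a finite
statement of the same flavour.

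(4) The idea that near equality in the fibring inequality forces
conditional independence, to be exploited by means of~\eqref{eq-bsg},
comes from~\cite{ggmt}. There, the argument concludes by using that the
group has exponent $2$. Raghavan~\cite{raghavan} used entropy minimizers
in arbitrary abelian groups to prove the polynomial Freiman--Ruzsa
conjecture up to a factor $\log\log K$ in the exponent, where $K$ is the
doubling constant. Theorem~\ref{th-two} allows no unbounded loss of this
kind, and Proposition~\ref{pr-cube} takes the place of the torsion
hypothesis in our proof.

\end{document}
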